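\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ah}{\hat{\mathcal A}}
\numberwithin{equation}{section}

\begin{document}

\title[$G$-structures on CROSSes]{$G$-structures on\\ compact rank one symmetric spaces}
\author{Claude}
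\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a CROSS of dimension divisible by four admits a $G$-structure only if $G$ contains its holonomy group. The exceptions are exactly the spaces $\HH P^{192k-1}$, whose tangent bundles split. For connected irreducible groups $G$ we decide the existence of $G$-structures on all CROSSes.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is a question from Moroianu's thread \cite{Moroianu}: which complex projective spaces carry an almost quaternionic structure, that is, an $\Sp(n)\Sp(1)$-structure? Goertsches--Konstantis--Loiudice--Solomadin \cite{GKLS} answered it by showing that $\HH P^n$ and $\CC P^2$ are the only almost quaternionic compact rank one symmetric spaces (CROSSes). These are just the CROSSes whose holonomy group lies in $\Sp(n)\Sp(1)$, so one may ask whether the holonomy group also governs the existence of all other $G$-structures.

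We show that it does, apart from one series of spaces:

\begin{theorem}\label{thm:main}
Let $M$ be a CROSS of dimension $4n$.
\begin{enumerate}[(a)]
\item Assume that $M$ is not $\HH P^n$ with $192\mid n+1$, and let $G\subset\Or(4n)$ be any closed subgroup. Then $M$ admits a $G$-structure if and only if $G$ contains a conjugate of the holonomy group of $M$.
\item If $192\mid n+1$, then $\HH P^n$ admits an $\SO(4)\times\SO(4n-4)$-structure. Thus the conclusion of (a) fails for each of these spaces.
\end{enumerate}
\end{theorem}

For irreducible groups we obtain the answer on every CROSS:

\begin{theorem}\label{thm:irr}
Let $M$ be a CROSS of dimension $d\geq2$, and let $G\subset\SO(d)$ be a closed connected subgroup acting irreducibly on $\RR^d$. Then $M$ admits a $G$-structure if and only if, up to conjugation in $\Or(d)$, either $G$ contains the holonomy group of $M$ or one of the following holds:
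\begin{enumerate}[(i)]
\item $M=S^6$, and $G=\SU(3)$ or $\Un(3)$;
\item $M=S^7$ or $\RR P^7$;
\item $M=\HH P^2$ and $G=\Spin(7)$;
\item $M=\CC P^n$ with $n\equiv3$ or $11\bmod 12$, and $G=\SU(n)$.
\end{enumerate}
\end{theorem}

No invariance or integrability of the structures is assumed. The theorem of \cite{GKLS}, which we do not use, is the case $G=\Sp(n)\Sp(1)$ of Theorem \ref{thm:irr}. In Section \ref{sec:remark} we extend the nonexistence part of Theorem \ref{thm:irr}, and with it the theorem of \cite{GKLS}, to all manifolds homotopy equivalent to a CROSS. We do not classify the reducible groups for the spaces $\HH P^{192k-1}$, or in dimensions not divisible by four.

For spheres most of this was known. Leonard \cite{Leonard} treated even-dimensional spheres. \v Cadek--Crabb \cite{CC} determined the reductions of odd-dimensional spheres to classical groups, leaving finitely many cases for the spin and exceptional groups. We settle the irreducible ones among these, in particular $\mathrm E_7$ on $S^{133}$, which also occurs as an exception in \cite{CLMS}. That $\HH P^n$ and $\OO P^2$ are not almost complex is classical \cite{Massey,BH}, and the structure in (iii) comes from Gray--Green \cite{GG}. Almost complex structures on $\CC P^n$ for small $n$ were determined in \cite{Thomas,LW,Mills}, and splittings of tangent bundles of projective spaces were studied by Glover--Homer--Stong \cite{GHS}.

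The first step of the proof is to pull a $G$-structure back along the Hopf fibration. The results and the dimension argument of \cite{Leonard,CC} then leave a short list of irreducible groups, see Section \ref{sec:list}. Spheres and the Cayley plane are treated in Sections \ref{sec:spheres} and \ref{sec:cayley}. Two problems remain which cannot be decided on the sphere. The existence of $\SU(n)$-structures on $\CC P^n$ amounts to a Diophantine equation, which we solve one prime at a time in Section \ref{sec:cpn}. The splitting problem for $T\HH P^n$ is solved in Section \ref{sec:hpn}: the obstruction comes from index theory, and the construction from a self-map of $\HH P^\infty$ of degree $9$.

\section{Preliminaries}

\subsection{$G$-structures}

For a closed subgroup $G\subset\Or(d)$, a \emph{$G$-structure} on a $d$-manifold $M$ is a reduction of the structure group of $TM$ to $G$. If $M$ is simply connected, it reduces further to the identity component of $G$. If $G$ is reducible, then $TM$ \emph{splits}, i.e., it is a sum of two real subbundles of positive rank.

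A $G$-structure exists whenever $G$ contains the holonomy group. This group is $\SO(d)$ for spheres and odd-dimensional real projective spaces, and $\Or(d)$ for even-dimensional real projective spaces. For $\CC P^n$, $\HH P^n$ and $\OO P^2$ it is $\Un(n)$, $\Sp(n)\Sp(1)$ and $\Spin(9)$. We regard $\CC P^1$ and $\HH P^1$ as spheres.

\begin{theorem}[\cite{Leonard}]\label{thm:leonard}
Let $d$ be even and $G\subsetneq\SO(d)$ closed and connected. Then $S^d$ has a $G$-structure if and only if $d=6$ and $G$ is conjugate to $\SU(3)$ or $\Un(3)$.
\end{theorem}

\begin{theorem}[part of {\cite[Theorem 2.1]{CC}}]\label{thm:CC}
Let $m\geq9$ be odd, and let $K$ be $\SO(k)$ with $k\geq4$, or $\SU(k)$ or $\Sp(k)$ with $k\geq2$. Assume that the structure group of $TS^m$ reduces via $\rho\colon K\to\SO(m)$. Then $\rho$ is conjugate to the standard inclusion, unless $m=15$ and the nontrivial part of $\rho$ is the representation $\RR^8\oplus\RR^6$ of $\SU(4)$ or the representation $\Lambda^2_0=\RR^{14}$ of $\Sp(3)$. If $K=\Sp(k)$, then $m\equiv3\bmod4$.
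\end{theorem}

\subsection{Characteristic classes and K-theory}

When dealing with $\CC P^n$ or $\HH P^n$ we put $N=n+1$, and we identify K-theory classes with their Chern characters. Thus $K(\CC P^n)=\ZZ[z]/(z^N)$, where $H$ is the hyperplane bundle, $u=c_1(H)$ and $z=H-1=e^u-1$.

Let $L\to\HH P^n$ be the tautological quaternionic line bundle. After pulling back to $\CC P^{2n+1}$ we can write $H^*(\HH P^n)=\ZZ[x]/(x^N)$ and $K(\HH P^n)=\ZZ[y]/(y^N)$, with $x=u^2$ and $y=L-2=4\sinh^2(u/2)$. As real bundles,
\begin{equation}\label{eq:THP}
T\HH P^n\oplus\End_\HH(L)\cong NL.
\end{equation}
In particular $w(\HH P^n)=(1+x)^N$ and $\Ah(\HH P^n)^{-1}=(y/x)^N\,u/\sinh u$.

A spin bundle $A$ of even rank has a spinor bundle $\Delta_A=\Delta_A^+\oplus\Delta_A^-$, and
\begin{equation}\label{eq:spinor}
\Delta_A^+-\Delta_A^-=\pm e(A)\Ah(A)^{-1}.
\end{equation}
On a closed spin manifold $M$, the number $\ind(\phi)=\langle\mathrm{ch}(\phi)\Ah(M),[M]\rangle$ is an integer for every $\phi\in K(M)$. It is even if $\phi$ is real and $\dim M\equiv4\bmod8$, see \cite{AH}.

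\begin{lemma}[cf.\ \cite{Sutherland}]\label{lem:euler}
Let $M$ be a closed connected oriented manifold of even dimension $d$. An oriented bundle of rank $d$ which is stably isomorphic to $TM$ and has Euler number $\pm\chi(M)$ is isomorphic to $TM$.
\end{lemma}

\subsection{Monomorphisms of vector bundles}

For a real vector bundle $F$ over a finite complex $X$, let $\omega(X;F)$ be the group of stable homotopy classes of sections of the fiberwise one-point compactification of $F$. The zero section defines the \emph{stable cohomotopy Euler class} $\gamma(F)\in\omega(X;F)$, which vanishes if $F$ has a nowhere zero section. We need two standard properties.
\begin{enumerate}[(E1)]
\item Pullback along a smooth fiber bundle with closed fiber of Euler characteristic $\chi\neq 0$ is injective on these groups after inverting $\chi$. This follows from the transfer \cite{BG}.
\item A fiberwise proper map $F\to F'$ of odd degree which preserves the zero sections induces a $2$-local isomorphism $\omega(X;F)\to\omega(X;F')$, by induction over the cells. It sends $\gamma(F)$ to $\gamma(F')$.
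\end{enumerate}

\begin{theorem}[\cite{Koschorke}, see also \cite{Crabb}]\label{thm:mono}
Let $E$ and $F$ be real vector bundles over a closed manifold of dimension less than $2(\operatorname{rk}F-\operatorname{rk}E)$. Let $\lambda$ be the tautological line bundle over the real projective bundle $P(E)$. Then $E$ embeds into $F$ if and only if $\gamma(F\otimes\lambda)$ vanishes on $P(E)$.
\end{theorem}

In \cite{Koschorke} the obstruction appears in its dual form, as the normal bordism class of the zero set of a generic section of $F\otimes\lambda$.

\section{Hopf fibrations and irreducible groups}\label{sec:list}

In this section $M$ is an odd-dimensional sphere of dimension at least $9$, or $\CC P^n$ with $n\geq4$, or $\HH P^n$ with $n\geq2$. We put $d=\dim M$ and let $\pi\colon S^m\to M$ be the identity or the Hopf fibration. We assume that $M$ has a $G$-structure, with $G$ connected and irreducible. Since $TS^m\cong\pi^*TM\oplus\RR^{m-d}$, the structure group of $TS^m$ reduces to $G$ as well.

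\begin{proposition}\label{prop:list}
We have $G=\rho(K)\cdot C$. Here $\rho$ is an irreducible real representation of a simple group $K$ on $\RR^d$, and $C$ is $1$, $\Un(1)$ or $\Sp(1)$ and commutes with $\rho$. Either $\rho(K)$ is $\SO(d)$ or $\SU(d/2)$, or $\rho(K)=\Sp(d/4)$ and $M=\HH P^{d/4}$, or $(K,d)$ is one of the following:
\begin{enumerate}[(a)]
\item $(\Sp(3),14)$, $(\mathrm F_4,26)$, or an exceptional group with its adjoint representation;
\item $(\Spin(7),8)$, $(\Spin(9),16)$, $(\Spin(10),32)$, $(\Spin(12),64)$, $(\mathrm E_7,112)$;
\item $(\mathrm E_6,54)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\pi_{m-1}(\SO(m))$ is $(\ZZ/2)^2$ for $m\equiv1\bmod8$ and $\ZZ/2$ otherwise \cite{Kervaire}. Let $\tau$ be the class of $TS^m$ in it. Let $s$ be the maximal number of independent vector fields on $S^m$, and put $r=m-s-1$. Then $\tau$ does not lie in the image $\Pi$ of $\pi_{m-1}(\SO(r))$. Adams' formula for $s$ \cite{Adams} gives
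\begin{equation}\label{eq:r}
r\geq\max\{6,\ d/3,\ d-2\log_2(d+1)-2\},\qquad r=d-1\ \text{ if }\ 8\mid d.
\end{equation}

The class $\tau$ is a sum of contributions from the simply connected simple factors of $G$. Choose a factor $K$ whose contribution is not in $\Pi$. As $\SO(m)/\SO(r)$ is $(r-1)$-connected, we have $\dim K\geq r$. The restriction of $\RR^d$ to $K$ is a sum of copies of one irreducible representation, and each copy contributes the same element. Their number is therefore odd. It cannot be at least $3$, because $d/3\leq r$. Hence $K$ acts irreducibly, and Schur's lemma gives $G=\rho(K)\cdot C$.

A factor $C=\Sp(1)$ acts by $d/4$ copies of $\RR^4$ and contributes zero. Indeed, for $m\equiv1\bmod8$ the number $d/4$ is even, and otherwise the contribution lies in $\Pi=0$. So the structure group of $TS^m$ reduces via $\rho$. If $K$ is $\SU(k)$ or $\Sp(k)$, or if $K=\Spin(k)$ and $\rho$ factors through $\SO(k)$, the claim follows from Theorem \ref{thm:CC}.

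Let $K=\Spin(k)$ with $k\geq7$, and assume that $\rho$ does not factor through $\SO(k)$. Then the size of each Weyl orbit of weights is divisible by $2^{\lfloor(k-1)/2\rfloor}$. Hence $8\mid d$, and $d\leq\dim K+1$ by \eqref{eq:r}. The orbit of a weight $(\frac32,\frac12,\dots,\pm\frac12)$ alone would violate this bound, so $\rho$ is a spin or half-spin representation. The bound then leaves $k=7,8,9,10,12$, and for $k=8$ the image is $\SO(8)$.

Finally, the smallest nontrivial irreducible real representations of the exceptional groups have the following dimensions:
\[
\begin{array}{ccccc}
\mathrm G_2&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\
7,\,14,\,27&26,\,52,\,273&54,\,78,\,650&112,\,133,\,1463&248,\,3875.
\end{array}
\]
By \eqref{eq:r}, the last value in each column, and any larger one, contradicts $\dim K\geq r$. Since $d\geq8$, this completes the list.
\end{proof}

\begin{proposition}\label{prop:sporadic}
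If $M$ is $\CC P^n$ or $\HH P^n$, then the only one of the cases (a)--(c) that can occur is $G=\Spin(7)$ on $\HH P^2$.
\end{proposition}

\begin{proof}
The representations in (a) are of real type, so $C=1$. They have a zero weight, so the rational Euler class vanishes. This contradicts $\chi(M)\neq0$.

In (b) we have $8\mid d$, so $w_2(\CC P^{d/2})\neq0$, and $w_4(\HH P^{d/4})$ is nonzero on $\HH P^1$. On the other hand, $\pi_1(G)\to\pi_1(\SO(d))$ is trivial. This is clear for $\Spin(7)$ and $\Spin(9)$. The determinant has winding number $4$ on the generator of $\pi_1(\Spin(10)\Un(1))$. In the last two cases $G$ lies in $\Sp(d/4)\Sp(1)$, whose fundamental group is generated by the rotation of an even number $d/4$ of planes. This excludes $\CC P^{d/2}$. For the last four groups in (b), the map $\pi_3(K)\to\pi_3(\SO(d))$ is multiplication by the Dynkin index $2$, $4$, $8$ or $12$, and for $C=\Sp(1)$ it is multiplication by $d/4$. So $w_4$ vanishes for all such $G$-bundles over $S^4$, which excludes $\HH P^{d/4}$.

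In (c) we have $M=\CC P^{27}$, and we may take $G=\mathrm E_6\Un(1)\subset\Un(27)$. The group $\pi_1(G)\cong\ZZ$ is generated by a circle subgroup with weights $1,0,-1$ of multiplicities $10,16,1$. Hence every $G$-bundle over $\CC P^2$ is induced from some $H^l$ by this circle, up to a modification over the top cell by an element of $\pi_3(\mathrm E_6)$. The Dynkin index is $6$, so $p_1\equiv11l^2u^2\bmod12$. Modulo $3$ this contradicts $p_1(M)=28u^2$.
\end{proof}

We now go through the CROSSes one by one.

\section{Spheres}\label{sec:spheres}

For even-dimensional spheres, both main theorems follow from Theorem \ref{thm:leonard}. A $G$-structure on $\RR P^{4n}$ lifts to $S^{4n}$, so $G\supset\SO(4n)$, and then $G=\Or(4n)$ by nonorientability. For the latter reason, no $\RR P^{2k}$ has a $G$-structure with $G$ connected.

Let $d$ be odd. As $S^7$ and $\RR P^7$ are parallelizable, it remains to exclude connected irreducible groups $G\subsetneq\SO(d)$ on $S^d$ for $d\neq7$. For $d=3$ there are none. For $d=5$ there is only $\SO(3)$. It induces multiplication by $10$ on $\pi_3$, hence the zero map on $\pi_4$, whereas $S^5$ is not parallelizable.

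For $d\geq9$, Proposition \ref{prop:list} leaves only the adjoint representation of $\mathrm E_7$, with $d=133$. Any map $S^{132}\to\mathrm E_7$ can be deformed into the complement $X$ of a point. As $\mathrm E_7$ is $2$-connected, Poincar\'e duality shows that the cohomology of $X$ vanishes in degrees above $130$, for all coefficient groups. Since $\SO(133)/\SO(131)$ is $130$-connected, every map from $X$ to it is nullhomotopic. An $\mathrm E_7$-structure would thus give two independent vector fields on $S^{133}$, which do not exist.

\section{The Cayley plane}\label{sec:cayley}

We have $w(\OO P^2)=1+v+v^2$, where $v$ generates $H^8(\OO P^2;\FF_2)$, see \cite{BH}. In a splitting of the tangent bundle, both summands would have rank $8$ and $w_8=v$, because $w_{16}\neq0$. This would give $w(\OO P^2)=1+v^2$. So the tangent bundle does not split, and it suffices to consider $G$-structures with $G$ connected and irreducible.

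Suppose that no simple factor of $G$ acts irreducibly on $\CC^{16}$. Then either $\CC^{16}\cong V\oplus\overline V$ as a $G$-module, or $\CC^{16}$ is irreducible and each simple factor acts by an even number of copies of one representation. In both cases the complexified tangent bundle restricts to an even element of $\widetilde K(S^8)$, where $S^8=\OO P^1$. Complexification $\widetilde{KO}(S^8)\to\widetilde K(S^8)$ is an isomorphism, so $w_8=0$, a contradiction.

The only simple groups with an irreducible orthogonal representation on $\CC^{16}$ are $\SO(16)$ and $\Spin(9)$. This proves both main theorems for $\OO P^2$.

\section{Complex projective spaces}\label{sec:cpn}

The tangent bundle of $\CC P^{2k}$ does not split. Otherwise the class of $TS^{4k+1}$ in $\pi_{4k}(\SO(4k+1))$ would be a sum of two elements coming from $\SO(4k-1)$, and $S^{4k+1}$ would have two independent vector fields.

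Assume that $\CC P^n$, $n\geq2$, has a $G$-structure with $G$ connected and irreducible. Then $G$ is $\SO(2n)$, $\Un(n)$ or $\SU(n)$. For $n\geq4$ this follows from Section \ref{sec:list}, and for $n=2$ there are no other irreducible groups. For $n=3$ the only other one is $\SO(3)\times\Un(1)$. It would give $T\CC P^3\cong V\otimes_\RR H^l$ with $V$ of rank $3$. Writing $p_1(V)=vu^2$, we would have
\[
c_1=3lu,\qquad c_2=(3l^2-v)u^2,\qquad c_3=l(l^2-v)u^3.
\]
As $w_2=w_4=0$, both $l$ and $v$ are even. Then $V$ is spin, so $4\mid v$ and $8\mid c_3$. This contradicts $\chi(\CC P^3)=4$.

Both main theorems for $\CC P^n$ therefore follow from the next result.

\begin{proposition}\label{prop:SU}
For $n\geq2$, the space $\CC P^n$ has an $\SU(n)$-structure if and only if $n\equiv3$ or $11\bmod12$.
\end{proposition}

For the necessity, note that $n$ is odd because $w_2=0$. On a closed almost complex $2n$-manifold, the number
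\[
\tfrac1{12}\left(c_1c_{n-1}+\tfrac12n(3n-5)c_n\right)
\]
is a Taylor coefficient of the $\chi_y$-genus at $y=-1$, see \cite{LW}, and hence an integer. Thus $24\mid n(3n-5)(n+1)$, which for odd $n$ means $n\equiv3,11\bmod12$.

From now on let $N=n+1\equiv0$ or $4\bmod12$. We write $[c]_i$ for the $i$th coefficient of a power series $c$, and put
\[
R_j=\frac{1+ju}{1-ju}.
\]
For a prime $p$, let $\mathcal G_p$ be the $\ZZ_p$-submodule generated by the $R_j$, $j\in\ZZ$, in the multiplicative group $1+u\ZZ_p[u]/(u^N)$; here $\ZZ_p$ denotes the $p$-adic integers. It is closed, so it contains $R_j$ for all $j\in\ZZ_p$. Put $\mathcal C_p=(1-u^2)^{N/2}\mathcal G_p$.

\begin{lemma}\label{lem:local}
For every prime $p$ there is $c\in\mathcal C_p$ with $[c]_1=0$ and $[c]_n=N$.
\end{lemma}

Let us see why this implies the proposition. For integers $n_j$, almost all zero, the class
\[
\tfrac N2(H+H^{-1})-1+\sum_{j\geq1}n_j(H^j-H^{-j})
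\]
is represented by a complex bundle of rank $n$ whose underlying real bundle is stably isomorphic to $T\CC P^n$. Its total Chern class is $c=(1-u^2)^{N/2}\prod R_j^{n_j}$. The condition $[c]_1=0$ reads $n_1=-\sum_{j\geq2}jn_j$, and then $[c]_n$ is a rational polynomial in $n_2,n_3,\dots$. By Lemma \ref{lem:local} and the Chinese remainder theorem we can achieve $[c]_1=0$ and $[c]_n\equiv N\bmod 2(n-1)!$. The class
\[
2z^n=(H-H^{-1})(H-2+H^{-1})^{(n-1)/2}
\]
is an integral combination of the $H^j-H^{-j}$, with total Chern class $1+2(n-1)!\,u^n$. Adding a multiple of it gives $[c]_n=N$, and Lemma \ref{lem:euler} applies.

For most primes, the proof of Lemma \ref{lem:local} proceeds along the digits of $n$. A single step is the following.

\begin{lemma}\label{lem:digit}
Let $p\geq5$, and let $h$ be even with $0\leq h\leq2p-2$ and $(p,h)\neq(5,8)$. Let $b\in\FF_p[[u]]$ with $[b]_0\neq0$. Then the group generated by the $R_j$ contains an element $R$ with $[bR]_h\neq0$ and $[bR]_{h-p}=0$. If $h\geq6$ and $[b]_1=0$, we can also achieve $[bR]_1=0$.
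\end{lemma}

\begin{proof}
Modulo $u^p$ we have $\log R_j=2\sum_{l\text{ odd}}j^lu^l/l$. By Vandermonde's determinant, the group therefore contains an element $S_l=1+u^l+\cdots$ for each odd $l\leq p-2$. For $h=0$ take $R=1$.

Let $2\leq h\leq2p-4$. If $h>p$, multiply $b$ by a power of $S_{h-p}$ to get $[b]_{h-p}=0$. Write $h=l+l'$ with odd $l,l'\leq p-2$, both at least $3$ if $h\geq6$. As $l,l'>h-p$, multiplication by $S_l$ or $S_{l'}$ does not affect the coefficient in degree $h-p$. Since $[b(S_l-1)(S_{l'}-1)]_h=[b]_0$, one of $1$, $S_l$, $S_{l'}$, $S_lS_{l'}$ is as required.

Let $h=2p-2$ and $p\geq7$. Write $h=l_1+\dots+l_4$ with odd $l_i$ between $3$ and $(p+1)/2$. No subsum equals $p-2$, since one term is too small and three are too large. For $\epsilon\in\{0,1\}^4$ put
\[
b^\epsilon=b\prod_i\bigl(1+\epsilon_i(S_{l_i}-1)\bigr),\qquad f=-[b^\epsilon]_{p-2}/[b]_0 ,
\]
so that $[b^\epsilon S_{p-2}^f]_{p-2}=0$. Give $\epsilon_i$ the weight $l_i$. Then $[b^\epsilon]_j$ is a multilinear polynomial in $\epsilon$ of weight at most $j$, and $f$ has weight less than $p-2$. Hence
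\[
[b^\epsilon S_{p-2}^f]_h=\sum_{i=0}^2\binom fi\bigl[b^\epsilon(S_{p-2}-1)^i\bigr]_h
\]
equals $[b]_0\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ plus terms of weight less than $h$. None of these terms involves all four variables. So the alternating sum over $\epsilon$ is $[b]_0\neq0$, and some $\epsilon$ is as required.

If $h\geq6$ and $[b]_1=0$, the element $S_1$ has not been needed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
The substitution $u\mapsto-u$ preserves $\mathcal C_p$, so $[c]_n=\pm N$ is enough. If $p$ is odd and $p\mid[c]_1$, then multiplication by $R_{-[c]_1/2}$ makes $[c]_1$ zero without changing $c$ modulo $p$. We use this without further comment.

In the first three cases we replace $c$ by $c\,R_tR_{1-t}/R_1$ with $t\in\ZZ_p$. This does not change the linear coefficient. The $n$th coefficient is a polynomial $\Phi\in\ZZ_p[t]$ with
\[
\Phi(0)=[c]_n,\qquad\Phi'(0)=-2D,\qquad\text{where } D=[c/(1-u^2)]_{n-3}.
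\]
For odd $p$, Hensel's lemma finishes the proof once $[c]_1\equiv0$, $[c]_n\equiv\pm N$ and $D\not\equiv0$ modulo $p$.

\emph{Case 1: $p\mid N$.} Take $c=(1-u^2)^{N/2}$. Then $[c]_n=0$, and $D=\pm(N/2-1)$ is a unit because $p\mid N/2$. For $p=2$ the polynomial $\Phi/2$ is integral, and we apply Hensel's lemma to the equation $\Phi/2=N/2$.

\emph{Case 2: $p=3$ and $N\equiv1\bmod3$.} Take $c=(1-u)^{N+1}/(1+u)$. Modulo $3$ we have $[c]_1=-N-2\equiv0$, $[c]_n=N+2-2^{N+1}\equiv1$, and
\[
D=\sum_{j\geq4}(j-3)\binom Nj=(N-6)2^{N-1}+3+2N+\binom N2\equiv1.
\]

\emph{Case 3: $p=5$, $5\nmid N$ and $N\geq24$.} Choose $2\leq m\leq20$ with $2m-N\equiv1\bmod5$, such that $m\equiv0\bmod4$ if $N\equiv\pm1\bmod5$, and $m\equiv2\bmod4$ otherwise. Put $P=(1+u)^m(1-u)^{N-m}$, $Q=P/(1-u^2)$ and $c=PR_2$. Then $[c]_1\equiv0\bmod5$. We use $R_2=2/(1-2u)-1$ and the symmetries $[P]_{N-i}=[P]_i$ and $[Q]_{N-2-i}=-[Q]_i$. Modulo $5$ they give
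\begin{align*}
[c]_n&=P(2)-1-[P]_1\equiv3^m-2\equiv\pm N,\\
2D&=-Q(2)+1+2[Q]_1+2[Q]_2\equiv3^{m-1}+1-N\not\equiv0.
\end{align*}

\emph{Case 4: $p\nmid N$, and either $p\geq7$, or $p=5$ and $n\in\{3,11,15\}$.} Let $q=p^k$ be the largest power of $p$ not exceeding $n$. Write
\[
n=h_0+h_1p+\dots+h_{k-1}p^{k-1}+lq
\]
with even $h_i\in[0,2p-2]$. Then $l$ is odd and $1\leq l\leq p-2$. For $p=5$ no $h_i$ equals $8$. Put $m_i=\sum_{j<i}h_jp^j$. For $i=0,\dots,k$ we construct $c\in\mathcal C_p$ with $[c]_1=0$ such that
\begin{equation}\label{eq:lowest}
m_i\text{ is the least }j\equiv n\bmod p^i\text{ with }[c]_j\not\equiv0\bmod p.
\end{equation}
For $i=0$ take $c=(1-u^2)^{N/2}$. To pass from $i$ to $i+1$, apply Lemma \ref{lem:digit} to $h_i$ and $b=\sum_j[c]_{m_i+jp^i}u^j$, and multiply $c$ by $R^{p^i}\equiv R(u^{p^i})$. The linear coefficient stays divisible by $p$ if $i\geq1$ or $h_0\geq6$. If $i=0$ and $h_0\leq4$, we leave $c$ unchanged. This is possible because $N\equiv h_0+1$ and $p\nmid N$ imply $\binom{N/2}{h_0/2}\not\equiv0\bmod p$.

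Now lift $S_l$ to a product of integral powers of the $R_j$, again called $S_l$. As $lq>1$, there is $j\in p\ZZ_p$ such that $S=S_l^qR_j$ has no linear term. Since $n<pq$, the series for the logarithms of the $R_j$ show that $\log S=g_0+pg_1$ modulo $u^N$. Here $g_0$ and $g_1$ are integral, and $g_0=u^{lq}+\cdots$ is a polynomial in $u^q$. As $g_0^p=0$ modulo $u^N$, the coefficients of $S^t=\exp(tg_0)\exp(tpg_1)$ lie in $\ZZ_p[t]$. By \eqref{eq:lowest} for $i=k$,
\[
[cS^t]_n\equiv[c]_n+t\,[c]_{m_k}\mod p\ZZ_p[t].
\]
By Hensel's lemma this polynomial takes the value $N$.
\end{proof}

\section{Quaternionic projective spaces}\label{sec:hpn}

Let $M=\HH P^n$ with $n\geq2$. By \eqref{eq:THP},
\begin{equation}\label{eq:TC}
TM\otimes\CC=2N(2+y)-(2+y)^2 .
\end{equation}
This class is not divisible by $2$. As conjugation is trivial on $K(M)$, the manifold $M$ is not almost complex \cite{Massey}. By Section \ref{sec:list}, a connected irreducible structure group is therefore $\SO(4n)$ or $\Sp(n)\Sp(1)$, or $\Spin(7)$ with $n=2$. A closed spin $8$-manifold has a $\Spin(7)$-structure if $4p_2-p_1^2=\pm8\chi$, see \cite{GG}, and for $\HH P^2$ we have $4p_2-p_1^2=28-4=8\cdot3$. This completes the proof of Theorem \ref{thm:irr}. The next two propositions complete the proof of Theorem \ref{thm:main}.

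\begin{proposition}\label{prop:necessary}
If $T\HH P^n$ splits, then $192\mid N$.
\end{proposition}

\begin{proof}
Let $TM=A\oplus B$ with $0<\operatorname{rk}A\leq\operatorname{rk}B$. As $e(M)\neq0$, the rank of $A$ is of the form $4a$. For suitable orientations,
\[
e(A)=\alpha x^a,\qquad e(B)=\beta x^{n-a},\qquad\alpha\beta=N.
\]
Both bundles are spin, and we exploit \eqref{eq:spinor} in the manner of Mayer \cite{Mayer}. It shows that $e(A)\Ah(A)^{-1}=y^af(y)$ and $e(B)\Ah(B)^{-1}=y^{n-a}g(y)$ with integral polynomials $f,g$. Modulo $y^{a+1}$ we get
\[
fg\equiv N\frac{x^n}{y^n}\Ah(M)^{-1}=N\frac{\tanh(u/2)}{u/2}
=N\Bigl(1-\frac y{12}+\frac{11y^2}{720}-\frac{191y^3}{60480}+\cdots\Bigr).
\]
Hence $12\mid N$ in all cases. If $a\geq3$, then $N$ is divisible by $60480=192\cdot315$. It remains to prove $64\mid N$ for $a=1,2$.

We use two more facts. First, $w(A)w(B)=(1+x)^N-x^N$ holds in the polynomial ring $\FF_2[x]$, so
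\begin{equation}\label{eq:sw}
1+x\ \text{ does not divide }\ w(A).
\end{equation}
Second, by \eqref{eq:spinor} we have for all $\phi\in K(M)$
\begin{equation}\label{eq:index}
\ind\bigl(\phi(\Delta_B^+-\Delta_B^-)\bigr)=\pm\beta\cdot\bigl(\text{coefficient of $x^a$ in }\phi\,\Ah(A)\bigr).
\end{equation}

\emph{The case $a=2$.} Write $p(A)=\prod_{i=1}^4(1+\mu_i^2x)$ with algebraic integers $\mu_i$, and let $\mu$ run through the eight numbers $\pm\mu_i$. On $\CC P^{2n+1}$ we have $A\otimes\CC=\sum_\mu(1+z)^\mu$. So $\sum_\mu P(\mu)\in\ZZ$ for every integer-valued polynomial $P$ of degree at most $2n+1$; these are Schwarzenberger's conditions \cite{Schwarzenberger}. The necklace polynomials $P_l$ are integer-valued of degree $l$ and satisfy $1-\xi t=\prod_{l\geq1}(1-t^l)^{P_l(\xi)}$. Insert $\xi=\binom\mu2$ and multiply over $\mu$. As $2n+1\geq16$, the exponents with $l\leq8$ are integers, so $\prod_\mu(1-\binom\mu2t)\in\ZZ[t]$.

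Thus each $\binom{\mu_i}2$ is an algebraic integer, and $\mu_i\equiv0$ or $1$ modulo $2$ in the ring of integers of $\overline{\mathbb Q}_2$. The second possibility is excluded by \eqref{eq:sw}, because $p(A)\equiv w(A)^2\bmod2$. Hence $16$ divides $\alpha=\pm\prod\mu_i$, and $p_1(A)=4cx$ with $c\in\ZZ$. Now \eqref{eq:index} with $\phi=y$ gives $\beta(1-2c)/12\in\ZZ$. So $4\mid\beta$ and $64\mid N$.

\emph{The case $a=1$.} By \eqref{eq:sw}, $\alpha$ is even and $w(A)=1$. Then $w(B)=w(M)$, so $\beta\equiv\binom N2\equiv0\bmod2$. We have $A=\Hom_\HH(E_1,E_2)$ for quaternionic line bundles $E_i$. Writing $c_2(E_i)=-k_ix$, we obtain
\[
\alpha=\pm(k_1-k_2),\qquad p_1(A)=2(k_1+k_2)x,\qquad\Delta_A=E_1+E_2.
\]
The coefficient of $y^j$ in $E_i=2\cosh(\sqrt{k_i}\,u)$ is $\frac2{(2j)!}\prod_{0\leq l<j}(k_i-l^2)$. For even $j\leq n$ it is an even integer, because $E_i$ is quaternionic; see Feder--Gitler \cite{FG}. Taking $j=2$ and $j=4$, we find $k_i\equiv1\bmod8$ or $32\mid k_i$. If both $k_i$ are even, then $32\mid\alpha$ and we are done. Otherwise $k_1\equiv k_2\equiv1\bmod8$, so $8\mid\alpha$ and $16\mid N$.

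In this case we claim that $\Delta_B$ is divisible by $4$ in $K(M)$. From \eqref{eq:THP} we get $\Delta_A\Delta_B=\Delta_{TM}=(4+y)^N/(4+2y)$. Moreover, $\Delta_A=4+(k_1+k_2)y+\cdots$ with $k_1+k_2$ even. Therefore
\[
\Delta_B=\tfrac1{16}(4+y)^N\,h(y/2)
\]
for an integral power series $h$. As $y^N=0$, the coefficients of $\Delta_B$ are integral combinations of the numbers $2^{2j-i-4}\binom Nj$ with $0\leq i<j$. Their $2$-adic valuations are at least $\nu_2(N)-\nu_2(j)+j-3\geq2$, which proves the claim.

The rank of $B$ is divisible by $8$, so $\Delta_B^-$ is real. Since $\dim M\equiv4\bmod8$, its index is even. By \eqref{eq:index},
\[
\pm\beta(k_1+k_2)/12=\ind(\Delta_B)-2\ind(\Delta_B^-)\equiv0\mod4.
\]
As $k_1+k_2\equiv2\bmod8$, we obtain $8\mid\beta$ and $64\mid N$.
\end{proof}

For the converse we use Sullivan's self-map of $\HH P^\infty$ which has degree $9$ on $H^4$, see \cite{Sullivan}. Let $L'$ be the quaternionic line bundle it classifies, and put
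\[
A=\Hom_\HH(L,L'),\qquad\text{so that}\quad e(A)=\pm8x,\quad p_1(A)=20x.
\]

\begin{proposition}\label{prop:sufficient}
If $192\mid N$, then $A$ is isomorphic to a subbundle of $T\HH P^n$.
\end{proposition}

\begin{proof}
\emph{Step 1: the bundle $E=\End_\HH(L)\oplus A\oplus\RR$ embeds into $NL$.} As $E$ has rank $9$, Theorem \ref{thm:mono} applies, and we must show that $\gamma(NL\otimes\lambda)=0$ on $P(E)$. The bundle $NL$ has a nowhere zero section for dimension reasons. So the class vanishes on the double cover $S(E)$ of $P(E)$, and by (E1) it suffices to show that it vanishes $2$-locally.

Let $\Gamma\subset\SU(2)$ be the normalizer of the diagonal circle, and put $X=S^{4n+3}/\Gamma$. The bundle $X\to M$ has fiber $\RR P^2$, so by (E1) we may pull everything back to $X$. The group $\Gamma$ is $2$-toral, hence every map $B\Gamma\to B\SU(2)$ is induced by a homomorphism \cite{Notbohm}. Over $X$, the bundle $L'$ is therefore associated with a homomorphism $\Gamma\to\SU(2)$, whose weights on the circle are $\pm3$. Consequently $\End_\HH(L)\oplus A$ is associated with a representation $\Gamma\to\SO(8)$ which is trivial on $-1$. It factors through $\SU(2)\times\SU(2)$, so it lifts to $\Spin(8)$.

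Thus $\Gamma$ acts on the Clifford module $\RR^{16}$, and $-1$ acts by a sign. On one of the equivariant Clifford modules $\RR^{16}$ and $\RR^{16}\otimes_\RR\CC^2$ it acts as $-\mathrm{id}$. Since $16\mid N$, a sum $V$ of copies of this module has real dimension $4N$.

As a representation, $V$ is a sum of modules $V_k=\CC^2$ with $k$ odd and positive. On $V_k$ the circle acts with weights $\pm k$, and the standard Weyl element acts by $(z_1,z_2)\mapsto(-z_2,z_1)$. As in \cite{AdamsJ}, consider the power maps
\[
V_1\to V_k,\qquad(z_1,z_2)\mapsto(z_1^k,z_2^k).
\]
They combine to a proper $\Gamma$-map $\varphi\colon NV_1\to V$ of odd degree, which is odd and vanishes only at $0$.

The restriction of $\varphi$ to $S^{4n+3}=S(NV_1)$ defines a nowhere zero section $s$ of the bundle $\mathcal V\to X$ associated with $V$. Clifford multiplication gives an embedding $E\to\mathcal V$, $(v,t)\mapsto v\cdot s+ts$. Hence $\gamma(\mathcal V\otimes\lambda)=0$. Being odd, $\varphi$ also induces a fiberwise map $NL\otimes\lambda\to\mathcal V\otimes\lambda$ of odd degree. By (E2), $\gamma(NL\otimes\lambda)$ vanishes $2$-locally.

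\emph{Step 2: adjusting the Euler class.} By Step 1 we have $NL\cong\End_\HH(L)\oplus A\oplus B_0$, where $B_0$ has rank $4n-4$ and a nowhere zero section. By \eqref{eq:THP}, $A\oplus B_0$ is stably isomorphic to $TM$.

Write $N=192k$. Let $Y$ be the connected sum of $5k$ copies of the K3 surface, oriented so that $\langle p_1(Y),[Y]\rangle=240k$. Choose a map $Y\to\HH P^1\subset M$ with $\langle x,[Y]\rangle=12k$, and deform it to an embedding into $M$. The bundles $TY$ and $A|_Y$ are spin and have the same $p_1$, so they are stably isomorphic. The normal bundle of $Y$ is then stably isomorphic to $B_0|_Y$, and hence isomorphic to it, because its rank exceeds $4$.

The Pontryagin--Thom construction now gives a section $\sigma$ of the fiberwise one-point compactification $S(B_0\oplus\RR)$ which meets the zero section transversally in $Y$. Let $B$ be the pullback under $\sigma$ of the vertical tangent bundle. Then $B\oplus\RR\cong B_0\oplus\RR$. The Euler class of the vertical tangent bundle is dual to the sum of the sections at $0$ and $\infty$. These two sections are homotopic, since $B_0$ has a nowhere zero section. So $e(B)$ is dual to $\pm2[Y]$, and $A\oplus B$ has Euler number $\pm2\cdot8\cdot12k=\pm N$. By Lemma \ref{lem:euler}, $A\oplus B\cong TM$.
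\end{proof}

\section{A remark: Homotopy CROSSes}\label{sec:remark}

Our obstructions to irreducible structures depend only on the homotopy type:

\begin{theorem}
Let $M'$ be a closed smooth manifold homotopy equivalent to a CROSS $M$, and let $G$ be as in Theorem \ref{thm:irr}. If $M'$ admits a $G$-structure, then so does $M$. In particular, if $M'$ is almost quaternionic, then $M$ is $\HH P^n$ or $\CC P^2$.
\end{theorem}

\begin{proof}
Regard $TM'$ as a bundle over $M$ by means of a homotopy equivalence. We go through the input of the nonexistence part of Theorem \ref{thm:irr}.

The Hopf bundle, or the double cover, pulls back to a principal bundle over $M'$ whose total space is a homotopy sphere. The tangent bundle of a homotopy sphere corresponds to that of the standard sphere under a homotopy equivalence \cite{RP}. Hence Theorem \ref{thm:leonard}, Proposition \ref{prop:list} and Section \ref{sec:spheres} apply to $M'$. The other arguments used only Stiefel--Whitney classes, the Euler characteristic and $p_1$ modulo $3$, which are homotopy invariants. The one exception is the proof that $\HH P^n$, $n\geq2$, is not almost complex.

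So let $M=\HH P^n$ and $\xi=TM'-TM$. Real classes have an even coefficient at $y$, so on $\HH P^2$ we can write $\xi\otimes\CC=2iy+jy^2$ with integers $i,j$. Then
\[
\Ah(\xi)=1-\frac i{12}\,y+\frac{5i^2+11i+6j}{1440}\,y^2.
\]
By \cite{AH}, this is the Chern character of a real class. Thus $24\mid i$, and so $j$ is even. By \eqref{eq:TC}, the coefficient of $y^2$ in $TM'\otimes\CC$ is odd, and $M'$ is not almost complex.
\end{proof}

\end{document}
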